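\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Cycles of the $L^1$ Mallows model: a short proof by switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mallows model with the $L^1$ distance gives a permutation $\sigma\in S_n$ the weight $\exp(-\beta\sum_i|\sigma(i)-i|)$. For all $n$ and all $\beta>0$, Zhong determined the expected length and the expected diameter of the cycle through any point, up to absolute constants. He also proved that the long cycles have a Poisson-Dirichlet limit when $\beta\ll n^{-1/2}$.

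We give a short proof of all three theorems in their full range. It uses no sampling algorithm and no concentration inequality, and rests on three counting arguments in which edges of the permutation are switched. It also shows that the diameter of a cycle has an exponential tail on the optimal scale $\max\{\beta^{-2},1\}$.
\end{abstract}

\section{Introduction}\label{Sect.1}

Two classical facts describe the long cycles of a uniformly random permutation of $m$ points \cite{Kin,ABT}:
\begin{itemize}
\item[(U1)] the cycle through any prescribed point has length uniform on $\{1,\dots,m\}$;
\item[(U2)] as $m\to\infty$, the decreasing sequence of cycle lengths, divided by $m$, converges in distribution (in the product topology) to $\mathrm{PD}(1)$, the Poisson-Dirichlet law with parameter $1$.
\end{itemize}
It is natural to ask how much of this survives when points are penalized for moving far. The ranking models of Mallows \cite{Mal} impose such a penalty through a metric on the symmetric group $S_n$. We consider the $L^1$ metric, or Spearman's footrule, which gives the law
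\begin{equation*}
\PP_{n,\beta}(\sigma)=Z_{n,\beta}^{-1}e^{-\beta H(\sigma)},\qquad H(\sigma):=\sum_{i=1}^n|\sigma(i)-i|.
\end{equation*}
Here $\beta>0$, and $Z_{n,\beta}$ makes the total mass one. We call this law the $L^1$ model.

For the Mallows model with Kendall's $\tau$, Gladkich and Peled \cite{GP} showed that the expected cycle length is of the order of the squared band width, until it reaches order $n$. Fyodorov and Muirhead \cite{FM} established the band structure of the $L^1$ model and conjectured the same behavior for its cycles. Zhong \cite{Zho} proved this conjecture in dimension one, together with a Poisson-Dirichlet limit theorem. His proof follows the arcs formed during one step of the hit and run algorithm, and needs concentration estimates on several scales as well as tail bounds from \cite{ZhoT}. More recently, Drogin and Hern\'andez \cite{DH} found a brief uncrossing argument that applies to all $L^p$ costs. In the $L^1$ model with $\beta\le1$, it bounds the diameter from above on the scale $\beta^{-3}$, whereas the true scale is $\beta^{-2}$.

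This paper proves Zhong's three theorems directly from the definition of the model. Apart from (U1) and (U2), no earlier result is used.

We write $[k]:=\{1,\dots,k\}$, with $[0]:=\emptyset$, and $x_+:=\max\{x,0\}$. The relation $x\asymp y$ means that each of $x,y$ is at most an absolute constant times the other.

\begin{definition}
For $\sigma\in S_n$ and $s\in[n]$, let $\cC_s(\sigma)$ be the orbit of $s$, and let $M_s:=\max\cC_s(\sigma)$. Let $l_1(\sigma)\ge l_2(\sigma)\ge\cdots$ list the cycle lengths of $\sigma$, followed by zeros.
\end{definition}

\subsection{Main results}\label{Sect.1.1}

The statements below are Theorems 1.1--1.3 of \cite{Zho}. The first two concern the length and the diameter of a single cycle.

\begin{theorem}\label{Thm.length}
For all $n\ge1$, $\beta>0$ and $s\in[n]$, a permutation $\sigma$ with law $\PP_{n,\beta}$ satisfies
\begin{equation*}
\EE[|\cC_s(\sigma)|]\asymp\min\{\max\{\beta^{-2},1\},n\}.
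\end{equation*}
\end{theorem}

\begin{theorem}\label{Thm.diam}
In the setting of Theorem \ref{Thm.length},
\begin{equation*}
\EE[\max\cC_s(\sigma)-\min\cC_s(\sigma)]\asymp\min\{e^{-2\beta}\max\{\beta^{-2},1\},n-1\}.
\end{equation*}
\end{theorem}

The third says that (U1) and (U2) persist asymptotically when $\beta\ll n^{-1/2}$.

\begin{theorem}\label{Thm.PD}
Suppose that $\beta_n>0$ and $n^{1/2}\beta_n\to0$, and that $\sigma$ has law $\PP_{n,\beta_n}$. Then, for any deterministic points $s_n\in[n]$, as $n\to\infty$,
\begin{equation*}
\frac1n(l_1(\sigma),l_2(\sigma),\dots)\xrightarrow{d}\mathrm{PD}(1)
\qquad\text{and}\qquad
\frac{|\cC_{s_n}(\sigma)|}{n}\xrightarrow{d}\mathrm{Uniform}[0,1].
\end{equation*}
\end{theorem}

The idea of the proof is to reveal $\sigma$ from left to right and to estimate the chance that the next point joins two prescribed loose ends. For small $\beta$, and away from the right boundary, this chance is of order $\beta^2$. The lower estimate makes each cycle close at rate at least of order $\beta^2$, which gives the upper bounds in Theorems \ref{Thm.length} and \ref{Thm.diam}. The upper estimate shows that a few points within distance $o(\beta^{-2})$ of each other are likely to lie on different unfinished paths. The continuations of these paths are exchangeable, so the permutation induced on the points is almost uniform. Two points give the lower bounds, and a random sample of points gives Theorem \ref{Thm.PD}.

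\subsection{Acknowledgement of earlier ideas}

Revealing the permutation from left to right is the diagonal exposure of Gladkich and Peled \cite{GP}, who have exact transition probabilities in their model. Proposition \ref{P.join} is a substitute for those formulas. Switching edges across a cut, with the cost \eqref{Eq.switch}, is used in \cite{ZhoT} and \cite[Appendix A]{Zho} to bound the number of crossing edges.

Bounding the closing rate of a cycle by a switching, and then iterating, is the strategy of Drogin and Hern\'andez \cite{DH}. We avoid their loss of a factor $\beta^{-1}$ by closing the cycle at a prescribed point, and by bounding the number of crossing edges conditionally on the survival of the cycle.

That crossing edges can be rearranged at no cost underlies the Motzkin path description of $H$ by Guay-Paquet and Petersen \cite{GPP}. Deducing a Poisson-Dirichlet limit from finite samples goes back to Kingman \cite{Kin}, and is carried out for another family of permutations by Arratia, Canfield and Hales \cite[Section 4]{ACH}.

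\section{Switching and preliminary results}\label{Sect.2}

Section \ref{Sect.2.1} sets up the switching operation, and Section \ref{Sect.2.2} derives two estimates from it. We write $\PP=\PP_{n,\beta}$ and put
\begin{equation*}
q:=e^{-2\beta},\qquad W:=\frac1{1-q},\qquad p_j:=\frac1{1+q+\dots+q^{n-j}}\quad(j\in[n]).
\end{equation*}
Then $W\asymp\max\{\beta^{-1},1\}$, the numbers $p_j$ increase with $j$, and
\begin{equation}\label{Eq.p}
p_j=1-q+q^{n-j+1}p_j\le\frac1W+\frac1{n-j+1}.
\end{equation}
The law $\PP$ is invariant under inversion, and under \emph{reflection}, by which we mean conjugation by $i\mapsto n+1-i$.

\subsection{Switching edges in the $L^1$ model}\label{Sect.2.1}

We view a permutation $\tau$ as the directed graph with edges $i\to\tau(i)$. To \emph{switch} two edges $a\to b$ and $u\to x$ is to replace them by $a\to x$ and $u\to b$. If $a\le b\le x$, or if $\max\{a,b\}\le\min\{u,x\}$, the resulting permutation $\sigma$ satisfies
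\begin{equation}\label{Eq.switch}
\PP(\sigma)=\PP(\tau)\,q^{(\min\{u,x\}-\max\{a,b\})_+}.
\end{equation}
Indeed, $H(\sigma)-H(\tau)$ equals $(x-b)+|u-b|-|u-x|=2(\min\{u,x\}-b)_+$ in the first case, and $(u+x-|u-x|)-(a+b+|a-b|)$ in the second.

Every point belongs to at most two edges. Hence, for any $\tau$ and any integer $j$, sums over the edges of $\tau$ obey
\begin{equation}\label{Eq.geom}
\sum_{a\to b:\ a,b\le j}q^{j-\max\{a,b\}}\le2W,\qquad
\sum_{u\to x:\ u,x\ge j}q^{\min\{u,x\}-j}\le2W.
\end{equation}

\begin{definition}
Let $0\le k\le n$. A point $a$ is an \textbf{exit} of $[k]$ if $a\le k<\sigma(a)$, and a point $b$ is an \textbf{entrance} of $[k]$ if $b\le k<\sigma^{-1}(b)$. There are equally many exits and entrances, and we call their number $D_k$. Let $\cF_k$ be the $\sigma$-algebra generated by the set of edges with both endpoints in $[k]$.
\end{definition}

The exits and entrances of $[k]$ are determined by $\cF_k$. For $s\le k$, so is the event $\{M_s>k\}$. On this event, let $a_k(s)$ be the first exit in the sequence $s,\sigma(s),\sigma^2(s),\dots$, and let $b_k(s)$ be the first entrance in the sequence $s,\sigma^{-1}(s),\sigma^{-2}(s),\dots$. These are the two ends of the maximal path through $s$ inside $[k]$, so they too are determined by $\cF_k$.

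\subsection{Preliminary results}\label{Sect.2.2}

The first proposition controls how the point $j$ attaches to the paths inside $[j-1]$.

\begin{proposition}\label{P.join}
Let $j\in[n]$. If $F$ is an atom of $\cF_{j-1}$ on which $a$ is an exit and $b$ is an entrance of $[j-1]$, then
\begin{gather}
\PP(\sigma(a)=j\mid F)\le p_j,\qquad \PP(\sigma(j)=b\mid F)\le p_j,\label{Eq.one}\\
(D_{j-1}+2W)^{-2}\le\PP(\sigma(a)=j,\ \sigma(j)=b\mid F)\le p_j^2.\label{Eq.two}
\end{gather}
Moreover, for every $j\in[n]$,
\begin{equation}\label{Eq.max}
\PP(M_j=j)\le p_j.
\end{equation}
\end{proposition}

\begin{proof}
Consider any $a\le j$ and any nonempty set $\cE\subseteq\{\sigma:\sigma(a)\ge j\}$ that is closed under the maps $\sigma\mapsto(j\ x)\circ\sigma$ for $j\le x\le n$. Each $\sigma\in\cE$ can be written uniquely as $(j\ x)\circ\tau$ with $x\ge j$, $\tau\in\cE$ and $\tau(a)=j$, by taking $x=\sigma(a)$. If $x=j$ then $\sigma=\tau$. Otherwise $\sigma$ arises from $\tau$ by switching $a\to j$ and $\tau^{-1}(x)\to x$. So \eqref{Eq.switch} gives
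\begin{equation*}
\PP(\cE)=\sum_{\tau\in\cE:\ \tau(a)=j}\PP(\tau)\sum_{x=j}^nq^{(\min\{\tau^{-1}(x),x\}-j)_+}.
\end{equation*}
The inner sum is at least $\sum_{x=j}^nq^{x-j}=1/p_j$. It is at most $D_{j-1}(\tau)+2W$, because $D_{j-1}(\tau)$ of its terms have $\tau^{-1}(x)<j$ and the rest are covered by \eqref{Eq.geom}. Therefore
\begin{equation}\label{Eq.key}
\Big(\max_{\cE}D_{j-1}+2W\Big)^{-1}\le\PP(\sigma(a)=j\mid\cE)\le p_j.
\end{equation}

The maps $\sigma\mapsto(j\ x)\circ\sigma$ leave the edges ending in $[j-1]$ unchanged. Thus \eqref{Eq.key} applies to $\cE=F$ when $a$ is an exit. Inversion maps atoms to atoms and exchanges exits with entrances, so the same two bounds hold for $\PP(\sigma(j)=b\mid F)$. This proves \eqref{Eq.one}. We may also apply \eqref{Eq.key} to $\cE=F\cap\{\sigma(j)=b\}$. Multiplying by the bounds on $\PP(\sigma(j)=b\mid F)$ gives \eqref{Eq.two}.

Finally, partition $S_n$ into the set $\{\sigma(j)\ge j\}$ and the sets $F\cap\{\sigma(j)=b\}$, where $F$ runs over the atoms and $b$ over their entrances. On each part, $M_j=j$ is equivalent to $\sigma(a)=j$ for one fixed $a$: take $a=j$ on the first part and $a=a_{j-1}(b)$ on the others. Applying \eqref{Eq.key} to each part gives \eqref{Eq.max}.
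\end{proof}

The second proposition bounds the number of exits, even when a given cycle is known to cross the cut.

\begin{proposition}\label{P.cross}
For $1\le s\le k<n$,
\begin{equation*}
\PP(D_k\ge1)\le6q\qquad\text{and}\qquad\EE[D_k\mid M_s>k]\le3W.
\end{equation*}
\end{proposition}

\begin{proof}
An \emph{uncrossing} of $\sigma$ switches an edge $a\to x$ and an edge $u\to b$, where $a,b\le k<u,x$. There are $D_k^2$ uncrossings. Each produces a permutation $\tau$ with an edge $a\to b$ inside $[k]$ and an edge $u\to x$ outside $[k]$, and $\sigma$ is recovered by switching these back. For $\cE\subseteq S_n$, let $R_{\cE}(\sigma)$ count the uncrossings of $\sigma$ whose result lies in $\cE$. By \eqref{Eq.switch} and \eqref{Eq.geom},
\begin{equation}\label{Eq.uncross}
\EE[R_{\cE}]=\sum_{\tau\in\cE}\PP(\tau)\sum_{\substack{a\to b\\ a,b\le k}}\ \sum_{\substack{u\to x\\ u,x>k}}q^{\min\{u,x\}-\max\{a,b\}}\le4qW^2\,\PP(\cE),
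\end{equation}
where the inner sums run over edges of $\tau$.

With $\cE=S_n$ we get $\PP(D_k\ge1)\le\EE[D_k^2]\le4qW^2$. This is at most $6q$ if $q\le1/6$, and for larger $q$ the first claim is trivial.

Now take $\cE=\{M_s>k\}$ and $\sigma\in\cE$. An uncrossing with $a\ne a_k(s)$ does not touch the path from $s$ to $\sigma(a_k(s))>k$, so its result stays in $\cE$. Hence $R_{\cE}\ge D_k(D_k-1)\ge(D_k-1)^2$ on $\cE$. By \eqref{Eq.uncross}, $\EE[(D_k-1)^2\mid\cE]\le4W^2$, and so $\EE[D_k\mid\cE]\le1+2W\le3W$.
\end{proof}

\section{Proofs of the main results}\label{Sect.3}

Section \ref{Sect.3.1} compares the permutation induced on a few points with a uniform one. The three theorems are then deduced in Sections \ref{Sect.3.2}--\ref{Sect.3.4}.

\subsection{The induced permutation on a set of points}\label{Sect.3.1}

\begin{definition}
Let $A\subseteq[n]$ and $s\in A$. The \textbf{excursion} from $s$ is the path $s\to\sigma(s)\to\cdots$, stopped at its first return to $A$. We call its endpoint $\sigma_A(s)$.
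\end{definition}

Different excursions share no edge, and $\sigma_A$ is a permutation of $A$. Its orbits are the nonempty intersections of $A$ with the orbits of $\sigma$.

\begin{proposition}\label{P.induced}
Let $A\subseteq[n]$ have $m\ge1$ elements, and put $k:=\max A$. Let $\cG_A$ be the event that every excursion visits a point larger than $k$. Then $\PP(\cG_A\cap\{\sigma_A=\pi\})=\PP(\cG_A)/m!$ for each permutation $\pi$ of $A$, and
\begin{equation*}
\PP(\cG_A^c)\le m^2\big(p_k+(k-\min A)\,p_k^2\big).
\end{equation*}
\end{proposition}

\begin{proof}
Let $\sigma\in\cG_A$. The excursion from $s\in A$ first leaves $[k]$ along an edge $a_k(s)\to x_s$. Given a permutation $\rho$ of $A$, form $\sigma^\rho$ by replacing these $m$ edges with the edges $a_k(s)\to x_{\rho(s)}$. Both families have total length $\sum_sx_s-\sum_sa_k(s)$, so $\PP(\sigma^\rho)=\PP(\sigma)$. The new excursion from $s$ follows the old one up to $a_k(s)$, jumps to $x_{\rho(s)}$, and then finishes the old excursion from $\rho(s)$. Thus $\sigma^\rho\in\cG_A$, the points $a_k(s)$ are unchanged, and $(\sigma^\rho)_A=\sigma_A\circ\rho$. The map $\sigma\mapsto\sigma^\rho$ is a bijection of $\cG_A$, since $\rho^{-1}$ undoes it. This proves the first claim.

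If $\cG_A$ fails, there are $s,t\in A$ and $j$ with $\max\{s,t\}\le j\le k$ such that the excursion from $s$ ends at $t$ and has largest point $j$. We bound the probability of this for fixed $s,t,j$ by Proposition \ref{P.join}.
\begin{itemize}
\item If $s,t<j$, then $\sigma(a_{j-1}(s))=j$ and $\sigma(j)=b_{j-1}(t)$. Conditioning on $\cF_{j-1}$ and using \eqref{Eq.two}, we get probability at most $p_j^2\le p_k^2$.
\item If $s<t=j$, then $\sigma(a_{j-1}(s))=j$. If $t<s=j$, then $\sigma(j)=b_{j-1}(t)$. If $s=t=j$, then $M_j=j$. By \eqref{Eq.one} and \eqref{Eq.max}, each case has probability at most $p_j\le p_k$.
\end{itemize}
For each of the $m^2$ pairs $(s,t)$, at most $k-\min A$ values of $j$ are of the first kind, and exactly one is of the second. A union bound completes the proof.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{Thm.diam}}\label{Sect.3.2}

Let $s\le k<n$. On $\{M_s>k\}$, the edges $a_k(s)\to k+1\to b_k(s)$, if both present, close the cycle of $s$ and force $M_s=k+1$. By \eqref{Eq.two}, Jensen's inequality and Proposition \ref{P.cross},
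\begin{equation*}
\PP(M_s=k+1\mid M_s>k)\ge\EE[(D_k+2W)^{-2}\mid M_s>k]\ge\frac1{25W^2}.
\end{equation*}
Also $\PP(M_s>s)\le\PP(D_s\ge1)\le6q$, and $M_s\le n$. Hence, for every integer $r\ge0$,
\begin{equation}\label{Eq.tail}
\PP(M_s>s+r)\le6q\Big(1-\frac1{25W^2}\Big)^r.
\end{equation}
By reflection, $s-\min\cC_s(\sigma)$ obeys the same exponential tail bound as $M_s-s$. Summing over $r$, we obtain
\begin{equation}\label{Eq.upper}
\Delta_s:=\EE[\max\cC_s(\sigma)-\min\cC_s(\sigma)]\le\min\{300\,qW^2,\,n-1\}.
\end{equation}
Since $qW^2\asymp e^{-2\beta}\max\{\beta^{-2},1\}$, this is the required bound. \qed

\subsection{Proofs of Theorem \ref{Thm.length} and the lower bound in Theorem \ref{Thm.diam}}\label{Sect.3.3}

Put $L:=\min\{W^2,n\}\ge1$. By reflection, we may assume that $s\le(n+1)/2$.

\begin{proof}[Proof of Theorem \ref{Thm.length}]
We must show that $\EE[|\cC_s(\sigma)|]\asymp L$. By \eqref{Eq.upper}, we have $\EE[|\cC_s(\sigma)|]\le1+\Delta_s\le301L$. In the other direction, we claim that
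\begin{equation}\label{Eq.lower}
\EE[|\cC_s(\sigma)|]\ge L/1024.
\end{equation}
This is trivial for $L\le1024$, so suppose that $L>1024$. Let $t$ be an integer with $s<t\le s+L/64$. Then $n-t+1\ge n/4$, so $t\in[n]$, and \eqref{Eq.p} gives $p_t\le L^{-1/2}+4/L\le2L^{-1/2}$. By Proposition \ref{P.induced},
\begin{equation*}
\PP(\cG_{\{s,t\}}^c)\le4\Big(\frac2{\sqrt L}+\frac L{64}\cdot\frac4L\Big)\le\frac12.
\end{equation*}
Given $\cG_{\{s,t\}}$, the permutation $\sigma_{\{s,t\}}$ is a transposition with probability $1/2$. Hence $\PP(t\in\cC_s(\sigma))\ge1/4$. Summing over $t$ gives $\EE[|\cC_s(\sigma)|]\ge1+\lfloor L/64\rfloor/4\ge L/256$, which proves \eqref{Eq.lower}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Thm.diam}]
Both sides vanish when $n=1$. For $n\ge2$ we have $s<n$, so $p_s\le1/(1+q)$. By \eqref{Eq.max},
\begin{equation*}
\Delta_s\ge\PP(M_s>s)\ge1-p_s\ge q/2.
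\end{equation*}
Together with \eqref{Eq.lower}, this yields $qL\le1024\,q(1+\Delta_s)\le3072\,\Delta_s$. It remains to note that $\min\{qW^2,n-1\}\le4qL$. Indeed, the left side is at most $L\le2qL$ if $q\ge1/2$, and at most $qW^2\le4q$ if $q\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm.PD}}\label{Sect.3.4}

By reflection, we may assume that $s_n\le(n+1)/2$. Put
\begin{equation*}
\varepsilon_n:=2\beta_n+n^{-2/3},\qquad\delta_n:=\varepsilon_n+n\varepsilon_n^2,\qquad m:=\lceil\delta_n^{-1/4}\rceil.
\end{equation*}
We have $\delta_n\ge n^{-1/3}$, and $\delta_n\to0$ by hypothesis. Hence $m\to\infty$ and $m^2\delta_n\to0$. By \eqref{Eq.p} and $1/W\le2\beta_n$, we have $p_k\le\varepsilon_n$ for all $k\le n+1-n^{2/3}$. We take $n$ so large that $s_n$ lies in this range.

Let $U_1:=s_n$, and let $U_2,\dots,U_m$ be uniform on $[n]$, independent of each other and of $\sigma$. Put $A:=\{U_1,\dots,U_m\}$. Let $\cG$ be the event that the $U_i$ are distinct, that $\max A\le n+1-n^{2/3}$, and that $\sigma\in\cG_A$. We condition on the $U_i$ and apply Proposition \ref{P.induced}. It shows that
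\begin{equation*}
\PP(\cG^c)\le m^2/n+mn^{-1/3}+m^2\delta_n\le3m^2\delta_n\to0,
\end{equation*}
and that, given $\cG$, the permutation $\pi$ defined by $\sigma_A(U_i)=U_{\pi(i)}$ is uniform on $S_m$.

It remains to compare the cycle lengths of $\sigma$ and $\pi$. For a cycle $\cC$ of $\sigma$, let $N_{\cC}:=|\{i\in[m]:U_i\in\cC\}|$ and $x_{\cC}:=|\cC|/n$. Given $\sigma$, the variable $N_{\cC}-\mathbf 1_{s_n\in\cC}$ is binomial with parameters $m-1$ and $x_{\cC}$. Therefore
\begin{equation*}
\EE[(N_{\cC}-mx_{\cC})^2\mid\sigma]\le(\mathbf 1_{s_n\in\cC}-x_{\cC})^2+(m-1)x_{\cC}\le\mathbf 1_{s_n\in\cC}+mx_{\cC}.
\end{equation*}
Summing over the cycles shows that $\eta:=\max_{\cC}|N_{\cC}/m-x_{\cC}|$ satisfies $\EE[\eta^2]\le(m+1)/m^2\to0$.

On $\cG$, the nonzero numbers $N_{\cC}$ are the cycle lengths of $\pi$, and the cycle of $s_n$ corresponds to the cycle of $1$. Sorting two vectors does not increase their $\ell^\infty$ distance. So on $\cG$,
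\begin{equation*}
\sup_{i\ge1}\Big|\frac{l_i(\sigma)}n-\frac{l_i(\pi)}m\Big|\le\eta
\qquad\text{and}\qquad
\Big|\frac{|\cC_{s_n}(\sigma)|}n-\frac{|\cC_1(\pi)|}m\Big|\le\eta.
\end{equation*}
Since $\PP(\cG)\to1$, $\eta\to0$ in probability and $m\to\infty$, the two limits follow from (U2) and (U1) applied to $\pi$. \qed

\end{document}
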